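\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\gt}{\mathrm{g}_2}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Mass ratio of W and Z bosons in gauge-Higgs unification\\
with any simple group and one Higgs doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify five-dimensional gauge-Higgs unification models with a simple group, arbitrary boundary subgroups and no brane scalars or brane kinetic terms, whose bosonic zero modes are exactly the electroweak gauge fields and one Higgs doublet. We find that $\sin^2\theta_W$ is $3/4$, $1/2$, $1/4$ or $1/10$, except in one SO(8) family where it is $1/(2+2q^2)$ with any rational $q$. With color included, the values are $3/5$, $1/2$, $3/8$ and those of one SO(12) family, $1/(2+6q^2)$. Both families have left-right symmetry on a brane and approach the measured mass ratio arbitrarily closely at tree level. Standard charge quantization excludes $3/14<\sin^2\theta_W<1/4$, and both endpoints occur. We also solve Uekusa's SU(5) model exactly and show that its mass ratio does not depend on which brane reduces the rank.
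\end{abstract}

\section{Introduction}

In gauge-Higgs unification the Higgs doublet is a zero mode of the extra-dimensional component of a gauge field, and a Wilson line phase $\theta_H$ breaks the electroweak symmetry~\cite{manton,hosotani}. The mass ratio of the $W$ and $Z$ bosons becomes adjustable if one adds a separate U(1) factor or brane kinetic terms~\cite{sss,acp}. A simple group without such terms has only one gauge coupling. It is then a definite question which ratios the boundary conditions can produce.

For the orbifold $S^1/Z_2$, Grzadkowski and Wudka showed that the electroweak gauge spectrum is incompatible with $\rho=1$ and $\sin^2\theta_W\simeq1/4$~\cite{gw}. The group-theoretical constraints were studied further in Ref.~\cite{aw}. The value $1/4$ has been obtained with $G_2$, Sp(6) and SU(7)~\cite{manton,cgm,hlm,mn,km}, and $3/8$ with SU(6) and SO(11)~\cite{lm,hy}. A recent six-dimensional SU(9) model with two doublets comes near the observed angle by mixing an extra U(1) into the hypercharge~\cite{kky}.

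On an interval, any subgroup may be preserved at each end~\cite{interval,su}, so the orbifold obstruction need not apply. Uekusa~\cite{uekusa} used this freedom in an SU(5) model with SO(5) on one brane and a left-right symmetric group on the other. That work reported $m_W^2/m_Z^2=1/2$, or a value above one, depending on the placement of the boundary conditions and on $\theta_H$. It left open whether some choice of boundary conditions gives the observed ratio without additional scalar fields.

In this paper, we answer this question at tree level for every simple group, under the requirement that there is one Higgs doublet and no other massless scalar. We list all such models and their mixing angles. Without color, SO(8) is the only group that can reach the measured ratio as $\theta_H\to0$. With color, SO(12) is the only one. We give the boundary conditions and the exact mass equations for both. We also solve the SU(5) model for all $\theta_H$ and find that the reported dependence on the placement of the branes is absent.

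The one-doublet requirement means that the two boundary groups act on the bulk group with orbits of codimension one. Kollross classified such actions up to orbit equivalence~\cite{kollross}. Orbit equivalence does not retain the hypercharge embedding, so we determine the boundary algebras directly. We use a theorem of Grove and Halperin~\cite{gh} and a comparison of Casimir degrees, following Onishchik's method for transitive actions~\cite{onishchik}.

Sec.~\ref{sec:model} defines the models and derives the mass equation. Sec.~\ref{sec:su5} treats SU(5), and Sec.~\ref{sec:so} treats SO(8) and SO(12). The classification is stated in Sec.~\ref{sec:class}, and we conclude in Sec.~\ref{sec:concl}. The appendices contain the proof of the classification.

\section{Model}\label{sec:model}

We take the metric
\begin{equation}
ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le L,
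\end{equation}
with any smooth $\sigma$. The Randall-Sundrum case is $\sigma=ky$. The bulk group $G$ is compact and simple, and we pass to its simply connected cover. Its Lie algebra $\g$ has an invariant norm $|T|$, unique up to scale. Factors of $i$ between Hermitian and anti-Hermitian generators are left implicit. The bosonic action is the bulk Yang-Mills action alone.

Let $H_0$ and $H_1$ be closed connected subgroups with Lie algebras $\h_0$ and $\h_1$. At $y=0$, $A_\mu$ obeys Neumann conditions along $\h_0$ and Dirichlet conditions along $\h_0^\perp$. At $y=L$ the same holds with $\h_1$. The conditions for $A_y$ are opposite. The zero modes of $A_\mu$ and $A_y$ therefore lie in
\begin{equation}
\kk=\h_0\cap\h_1,\qquad V=(\h_0+\h_1)^\perp,
\end{equation}
respectively.

A background for $A_y$ gives a Wilson line $U=\exp(i\theta_HX)$ with $X\in V$. It can be gauged away at the cost of replacing $\h_1$ by $\Ad(U)\h_1$~\cite{falkowski}. We treat $\theta_H$ as a parameter and write $s=\sin\theta_H$, $c=\cos\theta_H$. The vector mode functions obey $-(e^{-2\sigma}f')'=m^2f$. Let $C$ and $S$ be the solutions with
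\begin{equation}
C=1,\quad C'=0,\quad S=0,\quad e^{-2\sigma}S'=1\qquad\text{at }y=L.
\end{equation}
Their Wronskian is $e^{-2\sigma}(CS'-C'S)=1$.

The boundary conditions are diagonalized by Jordan's principal angles between two subspaces~\cite{halmos}. Let $P$ be the orthogonal projector on $\Ad(U)\h_1$. Choose an orthonormal basis $a_i$ of $\h_0$ that diagonalizes the quadratic form $|(1-P)a|^2$, with eigenvalues $x_i\in[0,1]$. For $0<x_i<1$, the vectors
\[
u_i=Pa_i/\sqrt{1-x_i},\qquad v_i=(1-P)a_i/\sqrt{x_i}
\]
are orthonormal. They span mutually orthogonal planes, each invariant under both boundary projectors. The complement of these planes splits into components with pure Neumann or Dirichlet conditions at each end.

In one plane, the conditions at $y=L$ give $f=\alpha Cu_i+\beta Sv_i$. Those at $y=0$ are
\begin{equation}
\begin{pmatrix}\sqrt{1-x_i}\,C'&\sqrt{x_i}\,S'\\-\sqrt{x_i}\,C&\sqrt{1-x_i}\,S\end{pmatrix}
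\begin{pmatrix}\alpha\\\beta\end{pmatrix}=0.
\end{equation}
The determinant and the Wronskian give the mass equation
\begin{equation}
F(m^2)=x_i,\qquad F(m^2)\equiv-e^{-2\sigma}C'S\big|_{y=0}.\label{mass}
\end{equation}
This extends the familiar equations for SO(5)/SO(4)~\cite{falkowski} to arbitrary boundary algebras. The two subspaces enter the planes symmetrically. Hence exchanging the two boundary conditions leaves all these masses unchanged.

The function $F$ is entire of order $1/2$ in $m^2$. Its nonzero roots $\mu_1^2\le\mu_2^2\le\cdots$ are the positive Neumann-Neumann and Dirichlet-Dirichlet eigenvalues. Expansion at $m=0$ and Hadamard factorization give
\begin{equation}
F(m^2)=m^2L\int_0^Le^{2\sigma}dy\;\prod_n\Bigl(1-\frac{m^2}{\mu_n^2}\Bigr).
\end{equation}
Since $1-F=e^{-2\sigma}CS'|_{y=0}$, the function $F$ first equals one at the lowest eigenvalue with mixed conditions. By Sturm comparison this eigenvalue is below $\mu_1^2$. As $\log F$ is concave on $(0,\mu_1^2)$, $F$ increases up to that point. Thus the lowest mass in a plane is a continuous increasing function of $x_i$, and
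\begin{equation}
\frac{m_W^2}{m_Z^2}=\frac{x_W}{x_Z}\prod_n\frac{\mu_n^2-m_Z^2}{\mu_n^2-m_W^2}.\label{ratio}
\end{equation}

Now suppose that $\kk=\cc+\su(2)_L+\uu(1)_Y$, where the color algebra $\cc$ is $0$ or $\su(3)$. Let $X$ be the neutral component of a colorless doublet with $Y=1/2$. The $\sqrt{x_i}$ are the singular values of the map $\h_0\to\h_1^\perp$ given by $\Ad(U^{-1})$ followed by projection. At $\theta_H=0$ this map has kernel $\kk$ and cokernel $V$. To first order, its small singular values are therefore $|\theta_H|$ times those of $T\mapsto[X,T]$ from $\kk$ to $V$. This gives
\[
x_W\simeq\frac{\theta_H^2|X|^2}{4|T_3|^2},\qquad
x_Z\simeq\frac{\theta_H^2|X|^2}{4}\Bigl(\frac1{|T_3|^2}+\frac1{|Y|^2}\Bigr),
\]
and so
\begin{equation}
\lim_{\theta_H\to0}\frac{m_W^2}{m_Z^2}=1-\sin^2\theta_W,\qquad
\sin^2\theta_W\equiv\frac{|T_3|^2}{|T_3|^2+|Y|^2}.\label{angle}
\end{equation}

\section{Gauge bosons for SU(5)}\label{sec:su5}

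In this section, we solve the model of Ref.~\cite{uekusa}. One boundary algebra, $\h_{LR}$, consists of the traceless block-diagonal matrices with blocks of sizes $2,1,2$. The other is the $\so(5)$ fixed by $\tau(A)=-JA^TJ$, where $J$ is the permutation matrix of $(14)(25)$. With matrix units $E_{ij}$, the Wilson line is generated by
\[
X=(E_{23}+E_{32}+E_{35}+E_{53})/\sqrt2.
\]

Since $\tau X=-X$, the projector on $\Ad(U)\so(5)$ is $[1+\Ad(U^2)\tau]/2$. Hence $x=(1-\xi)/2$, where $\xi$ runs over the eigenvalues of $\Ad(U^2)\tau$ projected on $\h_{LR}$. The matrix $U^2$ is the identity on the indices $1,4$. On the indices $2,3,5$ it is
\begin{equation}
U^2=\begin{pmatrix}c^2&i\sqrt2sc&-s^2\\i\sqrt2sc&c^2-s^2&i\sqrt2sc\\-s^2&i\sqrt2sc&c^2\end{pmatrix}.
\end{equation}
The map $\tau$ exchanges $E_{12}$ and $-E_{54}$, and the projected $\Ad(U^2)$ multiplies both by $c^2$. On diagonal matrices, the projected $\Ad(U^2)$ is the matrix with entries $|(U^2)_{ij}|^2$. The eigenvectors are therefore as follows.
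\begin{center}
\begin{tabular}{llll}
mode&eigenvector&$\xi$&$x$\\\hline
$W$&$E_{12}-E_{54}$ and its conjugate&$c^2$&$s^2/2$\\
$W'$&$E_{12}+E_{54}$ and its conjugate&$-c^2$&$(1+c^2)/2$\\
$\gamma$&$\diag(1,0,0,-1,0)$&$1$&$0$\\
$Z$&$\diag(0,1,0,0,-1)$&$c^2-s^2$&$s^2$\\
$Z'$&$\diag(0,1,-2,0,1)$&$6s^2c^2-1$&$1-3s^2c^2$\\
$Z''$&$\diag(3,-2,-2,3,-2)$&$-1$&$1$
\end{tabular}
\end{center}
Thus $x_W/x_Z=1/2$ identically, and every factor of the product in Eq.~(\ref{ratio}) is less than one. For both placements of the boundary conditions, every warp factor and $0<s^2<1$,
\begin{equation}
\frac{m_W^2}{m_Z^2}<\frac12,\qquad\lim_{\theta_H\to0}\frac{m_W^2}{m_Z^2}=\frac12.
\end{equation}
The inequality extends to $s^2=1$ by continuity of the masses.

The charged equations agree with Ref.~\cite{uekusa}, as does the ratio found there for TeV-brane rank reduction, in which the product is approximated by one. The value $m_W^2/m_Z^2\simeq6.9$ reported for Planck-brane rank reduction is incorrect. A likely origin is the change of basis in Appendix A.1 of that paper. It is not orthogonal, since it has an entry $\sqrt{15}/4$ where Eq.~(2.2) there has $\sqrt6/4$.

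\section{Gauge bosons for SO(8) and SO(12)}\label{sec:so}

In this section, we give boundary conditions that reach the measured ratio. Take $\g=\so(2N+4)$ with $N=2$ or $4$, acting on $\C^2\oplus\C^N$. Let $n_0$ be the first basis vector of $\C^N$. For a rational number $q\ge0$, set
\begin{equation}
\h_0=\su(2)_L+\su(N)+\uu(1),\qquad\h_1=\so(2N+3).\label{bc}
\end{equation}
Here $\h_1$ is the stabilizer of $n_0$, and the $\uu(1)$ is generated by
\[
T_0=\diag(\tfrac12\mathbf1_2;\,p\mathbf1_N),\qquad p=q(N-1)/N.
\]
The group $H_0$ is closed because $q$ is rational. For $N=2$ this resembles the twin Higgs constructions with a left-right gauge group~\cite{cgh} or the coset SO(8)/SO(7)~\cite{gt,bgrw}. Here there is no U(1) factor outside the simple group.

The stabilizer of $n_0$ in $\h_0$ is $\kk=\su(N-1)+\su(2)_L+\uu(1)_Y$, with
\begin{equation}
Y=\diag(\tfrac12,\tfrac12;\,0,q,\dots,q).
\end{equation}
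The orbit of $n_0$ under $H_0$ is the whole unit sphere of $\C^N$. Its normal space in $S^{2N+3}$ is $V=\C^2$. So the only scalar zero mode is one doublet. It is a $(\mathbf2,\mathbf2)$ of the left-right algebra $\so(4)\subset\h_1$.

We normalize $|T|^2$ as half the trace of $T^\dagger T$ in the real vector representation. Then $|T_3|^2=1/2$ and $|Y|^2=1/2+(N-1)q^2$, which gives
\begin{equation}
\sin^2\theta_W=\frac1{2+2q^2}\quad\text{for SO(8)},\qquad
\sin^2\theta_W=\frac1{2+6q^2}\quad\text{for SO(12)}.\label{families}
\end{equation}

The masses can be found for finite $\theta_H$. The Wilson line rotates $n_0$ into $n=c\,n_0+s\,n_1$, where $n_1\in\C^2$ is a neutral unit vector. The distance of a generator $a$ from the stabilizer of $n$ is $|an|$. The nonzero $x_i$ are therefore the nonzero eigenvalues of the real matrix $\sum_i(a_in)(a_in)^T$. It has three contributions:
\begin{itemize}
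\item $\su(2)_L$ gives $s^2/2$ on the three directions of $\C^2$ orthogonal to $n_1$.
\item $\su(N)$ gives $c^2/2$ on the complex orthogonal complement of $n_0$ in $\C^N$, and $c^2(N-1)/N$ on $in_0$.
\item $\uu(1)$ gives the rank-one term formed from $(\tfrac12s\,in_1+pc\,in_0)/|T_0|$.
\end{itemize}
Hence $x_W=s^2/2$, and there are further bosons of charge $\pm q$ with $x=c^2/2$. With $u=1/(1+2Np^2)$, the matrix in the plane $(in_1,in_0)$ is
\begin{equation}
\begin{pmatrix}\frac{1+u}2s^2&sc\sqrt{\frac{u(1-u)}{2N}}\\[1ex]
sc\sqrt{\frac{u(1-u)}{2N}}&\bigl(1-\frac uN\bigr)c^2\end{pmatrix}.
\end{equation}
Thus $x_Z$ is the smaller root of
\begin{equation}
x^2-\Bigl[\frac{1+u}2s^2+\Bigl(1-\frac uN\Bigr)c^2\Bigr]x+\frac{N+(N-2)u}{2N}s^2c^2=0.\label{zeq}
\end{equation}
Eqs.~(\ref{mass}) and (\ref{zeq}) determine the mass ratio exactly. As $\theta_H\to0$ they give $(N-u)/[N+(N-2)u]$, in agreement with Eq.~(\ref{families}).

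Fix any warp factor and any phase with $0<\tan^2\theta_H<1/2$. At $q=0$ we have $x_Z=s^2$, so $m_W^2/m_Z^2<1/2$. As $q\to\infty$ we have $x_Z\to x_W$, so the ratio tends to one. The ratio is continuous in $q$. Its values for rational $q$ are therefore dense in $[1/2,1]$, for both groups.

For example, SO(8) with $q=39/35$ gives $m_W/m_Z\to0.88145$ as $\theta_H\to0$. The measured value is $0.88136\pm0.00015$~\cite{pdg}. This choice has massive gauge bosons of fractional electric charge.

For SO(12) with $q=2/3$, the vector representation is
\[
(\mathbf1,\mathbf2)_{\pm1/2}+(\mathbf3,\mathbf1)_{2/3}+(\bar{\mathbf3},\mathbf1)_{-2/3}+2(\mathbf1,\mathbf1)_0.
\]
All its tensor products obey the standard charge quantization. Products of at most three vectors contain all quark and lepton quantum numbers. In this case
\begin{equation}
\sin^2\theta_W=\frac3{14},\qquad\frac{m_W}{m_Z}\to\sqrt{\frac{11}{14}}=0.8864.
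\end{equation}
This ratio is $0.6\%$ above the measured one, whereas $\sin^2\theta_W=1/4$ gives a ratio $1.7\%$ below it. The number $3/14$ has appeared before in a heterotic orbifold model~\cite{kkk}.

\section{Boundary conditions for one Higgs doublet}\label{sec:class}

In this section, we state that there are no other families. We call $(\g,\h_0,\h_1)$ a \emph{one-doublet model} if $\kk=\cc+\su(2)_L+\uu(1)_Y$ with $\cc=0$ or $\su(3)$, and $V$ is exactly one colorless complex doublet with $Y=1/2$. We write $2\su(2)$ for $\su(2)+\su(2)$, and $\spl(n)$ has rank $n$.

\begin{theorem}\label{thm}
Up to exchange of the branes, the bulk algebra, boundary algebras and mixing angle of every one-doublet model are listed in Table~\ref{tab}. Every entry occurs. If $\sin^2\theta_W\notin\{3/4,1/2,1/4,1/10\}$ for $\cc=0$, or $\sin^2\theta_W\notin\{3/5,1/2,3/8\}$ for $\cc=\su(3)$, the model is equivalent to Eq.~(\ref{bc}) with $N=2$ or $N=4$, respectively.
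\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
$\cc$&$\g$&$\h_0$&$\h_1$&$\sin^2\theta_W$\\\hline
$0$&$\su(3)$&$\uu(2)$&$\uu(2)$&$3/4$\\
&$\so(5)$&$\uu(2)$&$\so(4)$&$1/2$\\
&$\gt$&$2\su(2)$&$\su(3)$&$1/4$\\
&$\su(4)$&$\su(2)+2\uu(1)$&$\so(5)$&$1/2$\\
&$\su(4)$&$2\su(2)$&$\uu(3)$&$1/2$\\
&$\su(4)$&$2\su(2)+\uu(1)$&$\su(3)$&$1/4$\\
&$\so(7)$&$2\su(2)$&$\so(6)$&$1/4$\\
&$\so(7)$&$2\su(2)+\uu(1)$&$\gt$&$1/4$, $3/4$\\
&$\spl(3)$&$\su(3)$&$\spl(2)+\spl(1)$&$1/4$\\
&$\so(8)$&$\spl(2)+\spl(1)$&$\so(6)$&$1/4$\\
&$\so(8)$&$2\su(2)+\uu(1)$&$\so(7)$&$3/4$, $1/(2+2q^2)$\\
&$\su(6)$&$\su(3)+\su(2)$&$\su(5)$&$1/10$\\
&$\so(12)$&$\su(3)+\su(2)$&$\so(11)$&$1/10$\\\hline
$\su(3)$&$\su(6)$&$\su(4)+\su(2)$&$\uu(5)$&$3/5$\\
&$\su(6)$&$\su(4)+\su(2)+\uu(1)$&$\su(5)$&$3/8$\\
&$\so(11)$&$\gt+\su(2)+\uu(1)$&$\so(10)$&$1/2$\\
&$\so(12)$&$\su(4)+\su(2)+\uu(1)$&$\so(11)$&$1/(2+6q^2)$
\end{tabular}
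\caption{All one-doublet models. The number $q$ is any rational.}\label{tab}
\end{table}

The proof has three steps. Appendix~\ref{app:deg} derives a relation between the Casimir degrees of $\g$, $\h_0$ and $\h_1$. Appendix~\ref{app:alg} solves it. Appendix~\ref{app:ang} finds the embeddings and angles and realizes each entry.

SU(5) does not appear in the table, so no boundary conditions give it one doublet alone. The model of Sec.~\ref{sec:su5} has six further real scalar zero modes. The only entry in which both boundary conditions come from involutions is $\su(3)$, with the angle $3/4$. This agrees with the orbifold result~\cite{gw}.

In the two families, $q$ is the electric charge of a weak-singlet gauge boson. This boson is colorless for SO(8) and a color triplet or antitriplet for SO(12). Standard charge quantization thus requires $q\in\mathbb Z$ for SO(8) and $q\in\pm\frac13+\mathbb Z$ for SO(12). The resulting angles are $1/2,1/4,1/10,\dots$ and $3/8,3/14,3/38,\dots$. It follows from the table that no one-doublet model with standard charges has
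\begin{equation}
\frac3{14}<\sin^2\theta_W<\frac14.
\end{equation}
Both endpoints are attained, by SO(12) with $q=2/3$ and by SO(8) with $q=1$.

\section{Conclusion}\label{sec:concl}

We have determined every tree-level mixing angle allowed by a simple group on an interval with one Higgs doublet. The measured mass ratio can be approached arbitrarily closely by boundary conditions alone. In the limit $\theta_H\to0$ this happens only for one SO(8) family and, with color, one SO(12) family. Both preserve left-right symmetry on one brane. With standard charges the closest result is $m_W^2/m_Z^2=11/14$. The SU(5) model of Ref.~\cite{uekusa} always has $m_W^2/m_Z^2<1/2$.

The rational number $q$ is an input, so these families accommodate the measured ratio rather than predict it. We have not included loop corrections or the brane kinetic terms they induce, and these will shift the comparison with data. The classification does not cover models with further scalar zero modes that become massive radiatively. A complete model also needs a fermion sector that generates a small $\theta_H$, which makes the extra gauge bosons heavy. The SO(12) model with $q=2/3$ is a natural place to attempt this.

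\appendix

\section{Degrees of the boundary algebras}\label{app:deg}

For a compact Lie algebra, let $D$ be the multiset of degrees of its independent Casimir invariants. It is additive over direct sums, and
\begin{gather*}
D(\uu(1))=\{1\},\qquad D(\su(n))=\{2,3,\dots,n\},\\
D(\so(2n+1))=D(\spl(n))=\{2,4,\dots,2n\},\qquad D(\so(2n))=\{2,4,\dots,2n-2,n\},\\
D(\gt)=\{2,6\},\qquad D(\mathrm f_4)=\{2,6,8,12\},\qquad D(\mathrm e_6)=\{2,5,6,8,9,12\}.
\end{gather*}
The degrees of $\mathrm e_7$ and $\mathrm e_8$ are even, with maxima $18$ and $30$. For the corresponding group, the multiplicity of $d$ is $\dim\pi_{2d-1}\otimes\mathbb Q$, the even rational homotopy groups vanish, and the dimension is $\sum_{d\in D}(2d-1)$~\cite{onishchik}.

\subsection{Orbits of the Wilson line}

The group $H=H_0\times H_1$ acts on $G$ by $U\mapsto h_0Uh_1^{-1}$. The orbit $O_-$ of the identity has isotropy algebra $\kk$ and normal space $V$. Since $\su(2)_L$ is transitive on the unit sphere $S^3\subset V$, the generic orbit $O=H/K_0$ has codimension one. Its isotropy algebra is $\kk_0=\cc+\uu(1)$.

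By Mostert's theorem~\cite{mostert}, $G$ is a union of two disc bundles with common boundary $O$. Their bases are $O_-$ and a second orbit $O_+=H/K_+$, and $K_+/K_0$ is a sphere $S^l$. We have $l\ge1$, because a simply connected manifold has no closed one-sided hypersurface. Each of $\h_0$ and $\h_1$ contains a copy of the Lie algebra of $K_+$.

The effective transitive actions on spheres are~\cite{onishchik}
\begin{gather*}
\frac{SO(n+1)}{SO(n)},\quad\frac{U(n+1)}{U(n)},\quad\frac{SU(n+1)}{SU(n)},\quad
\frac{Sp(n+1)\,\Gamma}{Sp(n)\,\Gamma}\quad(\Gamma=1,\,U(1),\,Sp(1)),\\
\frac{G_2}{SU(3)},\quad\frac{Spin(7)}{G_2},\quad\frac{Spin(9)}{Spin(7)}.
\end{gather*}
For $S^l$ the effective isotropy algebra is a quotient of $\kk_0$. Hence $l\in\{1,2,3\}$, or $\cc=\su(3)$ and $l\in\{6,7\}$. If $l=7$, both boundary algebras contain $\su(4)$.

Both sphere bundles $O\to O_\pm$ are orientable. The base $O_+$ is simply connected, because it is a deformation retract of $G\setminus O_-$ and $O_-$ has codimension four. For $O_-$, the isotropy group normalizes $\su(2)_L\subset\so(V)$. An orientation-reversing element of $O(V)$ would instead exchange the two ideals of $\so(V)$.

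\subsection{The relation between degrees}

We use the following case of the theorem of Grove and Halperin~\cite[\S1]{gh}. Suppose that a simply connected closed manifold is a union of two disc bundles with common boundary $O$. Suppose that the sphere bundles are orientable, with fibers $S^j$ and $S^l$, where $j$ is odd and $l\ge1$. Then the homotopy fiber $\Phi$ of the inclusion of $O$ is nilpotent and rationally equivalent to $S^j\times S^l\times\Omega S^{j+l+1}$.

Here $j=3$. The rational homotopy of $\Phi$ thus has one generator in each of the following dimensions, counted with repetition:
\begin{equation}
3,\ l,\ l+3\quad(l\text{ odd}),\qquad3,\ l,\ 2l-1,\ l+3,\ 2l+6\quad(l\text{ even}).\label{gens}
\end{equation}
Let $f_i$ and $p_i$ be the ranks of $\pi_i\Phi$ and $\pi_iO$, with $f_0=p_0=0$. Let $a_d$, $g_d$ and $k_d$ be the multiplicities of $d$ in $D(\h_0)+D(\h_1)$, $D(\g)$ and $D(\kk_0)$. The fibrations $K_0\to H\to O$ and $\Phi\to O\to G$ give the rational exact sequences
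\begin{gather*}
0\to\pi_{2d}O\to\pi_{2d-1}K_0\to\pi_{2d-1}H\to\pi_{2d-1}O\to0,\\
0\to\pi_{2d-1}\Phi\to\pi_{2d-1}O\to\pi_{2d-1}G\to\pi_{2d-2}\Phi\to\pi_{2d-2}O\to0.
\end{gather*}
They imply
\begin{equation}
a_d-g_d=k_d+f_{2d-1}-f_{2d-2}+p_{2d-2}-p_{2d},\qquad p_{2d}\le\min(k_d,f_{2d}).\label{count}
\end{equation}

Multiply the equality by $2d-1$ and sum over $d$. Since $\dim H-\dim K_0=\dim G-1$, Eq.~(\ref{gens}) gives $\sum_dp_{2d}=0$ for odd $l$ and $\sum_dp_{2d}=1$ for even $l$. In the even case the inequality forces $p_l=1$, because $k_d=0$ for $d\ge4$. Eq.~(\ref{count}) now reads
\begin{equation}
D(\h_0)+D(\h_1)+\{\delta\}=D(\g)+\Delta,\label{rel}
\end{equation}
with the following data.
\begin{center}
\begin{tabular}{ccll}
$l$&$\delta$&$\Delta$ for $\cc=0$&$\Delta$ for $\cc=\su(3)$\\\hline
1&3&$\{1,1,2\}$&$\{1,1,2,2,3\}$\\
2&6&$\{2,2,3\}$&$\{2,2,2,3,3\}$\\
3&4&$\{1,2,2\}$&$\{1,2,2,2,3\}$\\
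6&10&&$\{1,2,2,5,6\}$\\
7&6&&$\{1,2,2,3,4\}$
\end{tabular}
\end{center}

\section{A determination of the boundary algebras}\label{app:alg}

Both boundary algebras contain $\kk$, and both are proper because $V\ne0$. The multiplicity of the degree $2$ is the number of simple factors. We use four elementary facts. The first three follow by decomposing the defining representations, and the last from the list of degrees.
\begin{enumerate}
\item[(a)] The centralizer of $\su(3)$ is abelian in $\gt$, $\su(4)$, $\so(7)$, $\spl(3)$ and $\so(8)$. So are those of $\su(5)$ in $\su(6)$, and of $2\su(3)$ and $\so(10)$ in $\so(12)$.
\item[(b)] The centralizer of $\so(5)$ is $\uu(1)$ in $\so(7)$ and $\su(2)$ in $\so(8)$. That of $\gt$ in $\so(12)$ is $\so(5)$.
\item[(c)] $\su(4)\not\subset\spl(3)$ and $\so(10)\not\subset\spl(5)$.
\item[(d)] The simple algebras with a degree $5$ are $\su(n)$ for $n\ge5$, $\so(10)$ and $\mathrm e_6$. Each also has a degree $4$ or $12$.
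\end{enumerate}

\subsection{Subalgebras with the highest degree}

Let $h(\g)$ be the highest degree of $\g$. A proper simple subalgebra $\mathfrak s$ has $h(\mathfrak s)\ge h(\g)$ only in the following cases, up to automorphisms of $\g$.
\begin{center}
\begin{tabular}{ll}
$\mathfrak s\subset\g$&$B\equiv D(\g)-D(\mathfrak s)$\\\hline
$\so(2n-1)\subset\so(2n)$, $n\ge3$&$\{n\}$\\
$\gt\subset\so(7)$&$\{4\}$\\
$\gt\subset\so(8)$&$\{4,4\}$\\
$\spl(n)\subset\su(2n)$, $n\ge3$&$\{3,5,\dots,2n-1\}$\\
$\mathrm f_4\subset\mathrm e_6$&$\{5,9\}$
\end{tabular}
\end{center}
This is known~\cite{onishchik}, and the check is short. The smallest nontrivial complex representation of $\mathfrak s$ has dimension $h(\mathfrak s)$ for $\su(n)$ and $\spl(n)$. It has dimension $h(\mathfrak s)+1$ for $\gt$ and $\so(2n+1)$ with $n\ge3$, and $h(\mathfrak s)+2$ for $\so(2n)$ with $n\ge4$. For the other exceptional algebras its dimension exceeds $2h(\mathfrak s)$.

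If $\g$ is unitary or symplectic, its defining representation has dimension $h(\g)$. This leaves only $\spl(n)\subset\su(2n)$, where $n=2$ is $\so(5)\subset\so(6)$.

If $\g=\so(r)$ with $r\ge7$, then $h(\mathfrak s)\ge6$ and $r\le h(\mathfrak s)+2$. A unitary or symplectic $\mathfrak s$ then has no nontrivial real representation of dimension below $2h(\mathfrak s)$. The remaining dimensions allow only the first three rows. The spinor embedding $\so(7)\subset\so(8)$ is related to the vector one by triality.

For exceptional $\g$, the bounds on the rank and dimension of $\mathfrak s$ leave only $\mathrm f_4\subset\mathrm e_6$. In all five rows, the centralizer of $\mathfrak s$ is zero.

\subsection{The highest degree occurs on a boundary}

Suppose that $h(\g)\in D(\h_1)$, exchanging the branes if necessary. Then $\h_1$ is one of the algebras $\mathfrak s$ above, and Eq.~(\ref{rel}) becomes
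\begin{equation}
D(\h_0)+\{\delta\}=\Delta+B.
\end{equation}

For $\spl(n)\subset\su(2n)$ and $\mathrm f_4\subset\mathrm e_6$, we have $5\in D(\h_0)$. By (d), $\Delta$ must contain $4$, so $l=7$. But then $\delta=6$ is not in $\Delta+B$. These cases are impossible.

For $\h_1=\gt$, the rank forces $\cc=0$, and $\delta\in\Delta+B$ forces $l=3$. In $\so(7)$ this gives $\h_0=2\su(2)+\uu(1)$. In $\so(8)$ it gives $\so(5)+\su(2)+\uu(1)$, which (b) excludes.

For $\so(2n-1)\subset\so(2n)$ and $\cc=0$, we need $n=\delta$ and $D(\h_0)=\Delta$. This gives
\[
\su(2)+2\uu(1)\subset\so(6),\qquad\su(3)+\su(2)\subset\so(12),\qquad2\su(2)+\uu(1)\subset\so(8).
\]
For $\cc=\su(3)$ there are five cases.
\begin{itemize}
\item $l=1$: here $D(\h_0)=\{1,1,2,2,n\}$. Since $\h_0\supset\su(3)$, $n$ is $3$ or $6$. The first is excluded by rank. The second gives $\gt+\su(2)+2\uu(1)\subset\so(12)$, which (b) excludes.
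\item $l=2$: this gives $2\su(3)+\su(2)\subset\so(12)$, which (a) excludes.
\item $l=3$: this gives $\g=\so(8)$, which does not contain $\kk$ by (a).
\item $l=6$: this gives $D(\h_0)=\{1,2,2,5,6\}$, which (d) excludes.
\item $l=7$: this gives $\g=\so(12)$. Since $\h_0\supset\su(4)$, we get $\h_0=\su(4)+\su(2)+\uu(1)$.
\end{itemize}

\subsection{The highest degree occurs on neither boundary}

Now Eq.~(\ref{rel}) forces $h(\g)=\delta$. Consider first $\cc=0$. Each boundary algebra is nonabelian and has rank at least two.

For $l=1$, $\g=\su(3)$. The boundary degrees are $\{1,1,2,2\}$, so both algebras are $\uu(2)$.

For $l=3$, $\g$ is $\so(5)$ or $\su(4)$. For $\so(5)$ the degrees $\{1,2,2,2\}$ give $(\uu(2),\so(4))$. For $\su(4)$ the factors are $\su(3)$, two $\su(2)$ and $\uu(1)$. By (a), both $\su(2)$ factors lie on the brane opposite to $\su(3)$. The $\uu(1)$ may lie on either brane, which gives two entries.

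For $l=2$, there are three simple factors and no $\uu(1)$. One boundary algebra is simple of rank at least two, and the other has two factors. Applying (a)--(c) gives the following.
\begin{center}
\begin{tabular}{lll}
$\g$&factors&surviving pair\\\hline
$\gt$&$\su(3),\su(2),\su(2)$&$(2\su(2),\su(3))$\\
$\so(7)$, $\spl(3)$&$\su(4),\su(2),\su(2)$&$(2\su(2),\su(4))$ in $\so(7)$\\
$\so(7)$, $\spl(3)$&$\su(3),\so(5),\su(2)$&$(\su(3),\so(5)+\su(2))$ in $\spl(3)$\\
$\so(8)$&$\su(4),\so(5),\su(2)$&$(\so(5)+\su(2),\su(4))$\\
$\so(8)$&$\su(3),\so(5),\so(5)$&none\\
$\su(6)$&$\su(5),\su(3),\su(2)$&$(\su(3)+\su(2),\su(5))$
\end{tabular}
\end{center}

Next let $\cc=\su(3)$. By rank and (a), the only algebra with $h(\g)\in\{3,4,6\}$ that contains $\kk$ is $\su(6)$. It has $l=2$ or $7$. In both cases one boundary has the factor $\su(5)$, and all other simple factors lie on the other boundary. For $l=2$ these are $2\su(3)+\su(2)$, which do not fit in $\su(6)$. For $l=7$ they are $\su(4)+\su(2)$, and the remaining $\uu(1)$ may lie on either brane.

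The last case is $l=6$, where $\g$ is $\su(10)$, $\spl(5)$, $\so(11)$ or $\so(12)$. For $\su(10)$, the degree $9$ must belong to a factor $\su(9)$. The remaining degrees $\{1,2,2,5,6\}$ violate (d). For the other three algebras, there is no degree $3$ or $9$, so the degree $5$ belongs to a factor $\so(10)$. This excludes $\spl(5)$ by (c). For $\so(12)$ the other boundary would contain $2\gt$, contrary to (b). For $\so(11)$ we get $(\gt+\su(2)+\uu(1),\so(10))$.

These are exactly the pairs in Table~\ref{tab}.

\section{A determination of the mixing angles}\label{app:ang}

\subsection{Stabilizers of a vector}

In most entries, $G$ is transitive on the unit sphere of a real representation $\R^r$, and $\h_1$ is the stabilizer of a vector $n_0$. This covers $\so(r-1)\subset\so(r)$, and also
\[
\su(3)\subset\gt\ (r=7),\qquad\gt\subset\so(7),\ \su(3)\subset\su(4)\ (r=8),\qquad\su(5)\subset\su(6)\ (r=12).
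\]
Then $\kk$ is the stabilizer of $n_0$ in $\h_0$, and as a representation of $\kk$,
\begin{equation}
\R^r=\R n_0\oplus\h_0/\kk\oplus V.
\end{equation}
Let $t_3$ and $t_Y$ be the traces of $T_3^2$ and $Y^2$ on $\h_0/\kk$. The corresponding traces on $V$ both equal one, so
\begin{equation}
\sin^2\theta_W=\frac{1+t_3}{2+t_3+t_Y}.
\end{equation}

\paragraph{The cases $\h_0=\uu(2)$, $\su(2)+2\uu(1)$ and $\gt+\su(2)+\uu(1)$.}
The centralizer of $\su(3)$ in $\gt$ is zero. So in all three cases $\su(2)_L$ and $Y$ act trivially on $\h_0/\kk$, and the angle is $1/2$. They are realized on $\C^2\oplus\R$, $\C^2\oplus\R^2$ and $\C^2\oplus\R^7$, with $n_0$ in the second summand.

\paragraph{The case $\h_0=2\su(2)$, $r=7$.}
Since $\su(2)_L$ commutes with $Y$, it is one of the factors, and $Y$ lies in the other. The subspace $V$ is the nontrivial part of $\R^7$ under $\su(2)_L$, so $\h_0$ preserves it. As $Y$ acts nontrivially, $V=(\mathbf2,\mathbf2)$. Hence $t_3=0$, $t_Y=2$, and the angle is $1/4$. It is realized on $(\mathbf2,\mathbf2)\oplus(\mathbf1,\mathbf3)$, and this embedding lies in $\gt\subset\so(7)$.

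\paragraph{The case $\h_0=2\su(2)+\uu(1)$, $r=8$.}
If $\su(2)_L$ is diagonal in the two factors, $\h_0/\kk$ is a triplet with $Y=0$. Then $t_3=2$, $t_Y=0$, and the angle is $3/4$.

Otherwise $\su(2)_L$ is a factor, and $\h_0/\kk$ consists of singlets with charges $0,\pm q$. The angle is $1/(2+2q^2)$, and $q$ is rational because $Y$ generates a closed subgroup. The algebra $\h_0$ preserves $V$ and is transitive on the sphere of the complementary $\R^4$. So the second $\su(2)$ acts on that $\R^4$ as a doublet. If it acts trivially on $V$, we obtain Eq.~(\ref{bc}) with $N=2$. If not, $V=(\mathbf2,\mathbf2)$ and $q=1$.

For $\g=\su(4)$ or $\so(7)$, the subalgebra $\h_0$ has full rank. In $\su(4)$ it acts on $(\mathbf2,\mathbf1)_1\oplus(\mathbf1,\mathbf2)_{-1}$. There the diagonal $\su(2)$ fixes no vector, and $q=1$. In $\so(7)$ it is either this same subalgebra $\so(4)+\so(2)$, or $\uu(2)+\so(3)$. The latter acts on the spinor as $(\mathbf2,\mathbf2)_0\oplus(\mathbf1,\mathbf2)_{\pm1}$. Taking $n_0$ in the first summand gives $3/4$, and taking it in the second gives $1/4$. This embedding also realizes $3/4$ in $\so(8)$.

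\paragraph{The case $\h_0=\su(4)+\su(2)+\uu(1)$, $r=12$.}
The color algebra lies in $\su(4)$ and has abelian centralizer there. So $\su(2)_L$ is the $\su(2)$ factor, and $\h_0$ preserves $V$. The orbit of $n_0$ is the unit sphere of the complementary $\R^8$, on which $\su(4)$ must act as $\C^4$. We obtain Eq.~(\ref{bc}) with $N=4$. This subalgebra lies in $\su(6)$ exactly when $q=1/3$, by tracelessness of $Y$. The angle is then $3/8$.

\paragraph{The case $\h_0=\su(3)+\su(2)$, $r=12$.}
The generic orbit in $S^{11}$ has codimension one. If $\R^{12}$ split into two invariant summands, $H_0$ would be transitive on the sphere of each summand of dimension above one. The only spheres available are $S^2$, $S^3$ and $S^5$. Both summands would be $\C^3$, and $\su(2)$ would act trivially, which is impossible. The representation is therefore irreducible, and by its dimension it is $\C^3\otimes\C^2\subset\C^6$.

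By the singular value decomposition, the stabilizer of a unit tensor is $\su(2)+\uu(1)$ if the tensor has rank one. Otherwise it is $\uu(1)$ or $\su(2)$. So we take $n_0=e_3\otimes e_1$, and $V=\langle e_1,e_2\rangle\otimes e_2$. The normalized hypercharge is
\[
Y=\diag(-\tfrac12,-\tfrac12,1)\otimes\mathbf1+\mathbf1\otimes\diag(-1,1).
\]
On $\C^6$ we have $\mathrm{tr}\,Y^2=9$ and $\mathrm{tr}\,T_3^2=1$. The angle is $1/10$, for both $\su(6)$ and $\so(12)$.

\subsection{The remaining entries}

For $\su(3)$, we have $\h_0=\h_1=\kk$ and $Y=\diag(1,1,-2)/6$. The angle is $3/4$.

For $\h_0=\su(2)+\su(N)$ in $\su(N+2)$ with $N=2,4$, the algebra $\h_1=\uu(N+1)$ is the stabilizer of a complex line. The embedding of $\h_0$ is $\C^2\oplus\C^N$. The alternative $\C^2\otimes\C^2$ for $N=2$ has no line fixed by a factor $\su(2)$. The line lies in $\C^N$, and $V$ consists of the linear maps from it to $\C^2$. Up to sign,
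\[
Y=\diag\Bigl(0,0;\tfrac12,-\tfrac1{2(N-1)},\dots,-\tfrac1{2(N-1)}\Bigr).
\]
The angle is $1/2$ for $N=2$ and $3/5$ for $N=4$.

For $\spl(3)$, the adjoint is $\mathbf8+\mathbf1+\mathbf6+\bar{\mathbf6}$ under $\h_0=\su(3)$. We have $\kk=\uu(2)$ and $Y=\diag(b,b,-2b)$ on the $\mathbf3$. The doublets orthogonal to $\h_0$ have charge $\pm b$. So $b=1/2$, and the angle is $1/4$. To realize it, let $\h_1$ stabilize the quaternionic line through $e_3$. Then $\g/\h_1$ consists of doublets with charges $\pm b$ and $\pm3b$, and the latter form $\h_0/\kk$.

For the pair $(\so(5)+\su(2),\su(4))$ in $\so(8)$, triality lets us take $\h_1=\so(6)$. This is the stabilizer of two orthonormal vectors. The algebra $\h_0$ acts on $\R^8$ as $\R^5\oplus\R^3$ or as $\spl(2)+\spl(1)$ on $\mathbb H^2$. In the first case every stabilizer contains $\so(3)$, contrary to $\kk_0=\uu(1)$.

In the second case, if the two vectors span $\mathbb H^2$, their stabilizer injects into $\spl(1)$ and is too small. So they are $v$ and $vi$ up to conjugation, and their stabilizer is $\spl(1)+\uu(1)$. Under it, $\R^8$ consists of singlets with charges $0,0,\pm2b$ and doublets with charges $\pm b$. The doublets in $\g/\h_1$ have charge $\pm b$ and span eight real dimensions, four of which belong to $\h_0/\kk$. Since $\dim V=28-13-15+4=4$, the space $V$ is one such doublet. Hence $b=1/2$, and the angle is $1/4$.

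This completes the proof of Theorem~\ref{thm}.

\end{document}
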